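\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\softO}{\widetilde O}
\newcommand{\avg}[1]{\bigl\langle #1\bigr\rangle}

\title{A Simpler Approximation Scheme for Colonel Blotto Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the continuous Colonel Blotto game, two players split their budgets into bids on several battlefields, and each battlefield goes to the higher bidder.
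Bichler and Ghosh recently obtained a fully polynomial-time approximation scheme for its Nash equilibria, for all budgets and all common battlefield values.
We give a short, self-contained proof of their theorem, with the same bounds on time, space, description length, and sampling.
The main observation is that one finite set of bids, measured as fractions of the bidder's budget, supports nearly optimal strategies for all budget ratios at once.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The Colonel Blotto game, which goes back to Borel~\cite{Bor21}, asks how two rivals should spread limited resources over simultaneous contests.
Each player splits a budget into real-valued bids, one per battlefield.
A battlefield is worth the same amount to both players.
It goes to the higher bidder and is shared equally when the bids coincide.

Bichler and Ghosh~\cite{BG26a} recently proved that this game has a deterministic fully polynomial-time approximation scheme (FPTAS), whose running time is nearly linear in the input length at any fixed accuracy.
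The main obstacle is that payoffs jump at ties.
Equilibria on arbitrarily fine grids can have constant regret in the continuous game \cite[Proposition~5.2]{BG26a}, and a tiny change of budget can destroy the guarantee of a strategy.
Their algorithm solves the game for a carefully chosen auxiliary budget ratio and then carries the solution to the true ratio through a parametric linear program.
To our knowledge, theirs is the only earlier proof of the theorem.

We prove the same theorem with a simpler algorithm that works directly with the given budgets.

\subsection{Our results}

Consider $n$ battlefields with values summing to one, budgets $1$ and $b\in(0,1]$, and an accuracy $0<\varepsilon<1$.
Write $L$ for the input length and $n_*=\min\{n,1/\varepsilon\}$.

\paragraph{A short proof of the FPTAS.}
Theorem~\ref{thm:main} computes an $\varepsilon$-Nash equilibrium deterministically in
\[
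 \softO\!\left(L+\frac{n_*^3}{\varepsilon^6}\right)\quad\text{bit operations, or}\quad
 \softO\!\left(n+\frac{n_*^2}{\varepsilon^5}\right)\quad\text{real-RAM operations}.
\]
It contains every assertion of \cite[Theorem~5.1]{BG26a}.
For equal budgets, our sampling bounds hold on every draw, where the original finite-bit bounds hold in expectation.
We use no result of \cite{BG26a}.
Their separate construction of exact equilibria when all values are at most $b/2$ is neither needed nor reproved here.

\paragraph{What becomes simpler.}
The table lists the five main changes.
The first removes an entire stage of the algorithm.
\begin{center}
\small
\begin{tabular}{@{}p{0.17\textwidth}p{0.43\textwidth}p{0.33\textwidth}@{}}
\toprule
Task & In \cite{BG26a} & Here\\
\midrule
Long budget ratio & Auxiliary and critical ratios, parametric linear program (Section~5.3, Appendix~E) & One set of bids for all ratios (Lemma~\ref{lem:candidates})\\[2pt]
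Ties & Open and closed choices, atomless perturbations (Section~5.2, Appendix~C) & The opponent wins all ties (Lemmas~\ref{lem:minimax} and~\ref{lem:ties})\\[2pt]
Small battlefields & Random rotation of a circle, then finitely many shifts (Section~5.4, Appendices~F.1--F.2) & Merge, then split proportionally (Lemma~\ref{lem:merge})\\[2pt]
Learning & Four families of weights, signed penalties (Section~5.2, Appendix~D) & Two families, no penalties (Lemma~\ref{lem:learning})\\[2pt]
Equal budgets & Coupling of Lotto marginals (Appendix~F.3) & The same subroutine\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Further related work}

Several ideas below come from \cite{BG26a}.
These are rounding the values, rounding bids down to quantiles, bounding denominators at a vertex of a polytope, and coding bids by continued fractions.
We also follow them in running multiplicative weights on individual battlefields, with weights kept in trees, periodically refreshed quantiles, and a knapsack routine that enforces the budget.
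The constraints of our linear program resemble those of their budget transfer \cite[Appendix~E.1]{BG26a}.
We make the opposing budget the objective of this program, and we use the program only in the analysis.

Our learning rule is an instance of the decomposition of bilinear games due to Cox, Juditsky, and Nemirovski \cite[Section~2.5, Example~1]{CJN15}, who illustrate their method on a finite Blotto-type game.
We combine it with the Hedge algorithm~\cite{FS97}.
The vertex argument behind our merging step is a standard form of the Shapley--Folkman lemma~\cite{Sta69}.
In discrete Blotto games, \cite[Section~3.2]{BG26b} uses that argument to bound deviations on light battlefields, and \cite{BBD19} already treats light and heavy battlefields separately.
Merging rounded knapsack tables along a binary tree is also standard; see \cite{Cha18}.

Equilibria of special continuous Blotto games are constructed in \cite{GW50,Rob06}, and \cite{PRL24} gives an algorithm for games whose Lotto marginals can be coupled.
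Algorithms for integer bids appear in \cite{ADH19,BHK23}.

\section{Model and preliminaries}
\label{sec:prelim}

Players $A$ and $B$ have budgets $1$ and $b\in(0,1]$.
The battlefields $i\in[n]$ have positive values $v_i$ with sum one.
For a nonnegative vector $x$, write $|x|=\sum_i x_i$, and let $\cX(c)=\{x\ge0:|x|\le c\}$ be the set of allocations within budget $c$.
The dimension is always that of the value vector in use.
An allocation $y$ earns $\sum_i v_i h(y_i,x_i)$ against an allocation $x$, where $h(s,t)=\ind\{s>t\}+\frac12\ind\{s=t\}$.

\paragraph{Nash equilibrium.}
A player's \emph{regret} is the supremum of what it can gain by deviating to a feasible allocation.
A pair of mixed strategies is an \emph{$\varepsilon$-Nash equilibrium} if neither regret exceeds $\varepsilon$.
We describe both strategies by distributions $P_A,P_B$ on $\cX(1)$, with the convention that $B$ multiplies its draw by $b$.
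Let
\[
 U_v(P;c)=\sup_{y\in\cX(c)}\ \E_{x\sim P}\sum_i v_i h(y_i,x_i).
\]
Scaling both allocations by the same factor preserves payoffs, and the two payoffs sum to one.
The two regrets, which are nonnegative, therefore add up to
\[
 \Gap_v(P_A,P_B)=U_v(P_A;b)+U_v(P_B;1/b)-1 .
\]
Our goal is to make this quantity at most $\varepsilon$.

\subsection{Three standard tools}

The \emph{Kneser--Fan minimax theorem} (\cite{Fan53}; see \cite[Theorem~4.2]{Sio58}) is used in the following form.
Let $\mathcal P$ be a nonempty convex set and $\mathcal Q$ a nonempty compact convex subset of a Hausdorff topological vector space.
If $f:\mathcal P\times\mathcal Q\to\R$ is affine in each argument and upper semicontinuous in the second, then $\inf_{\mathcal P}\sup_{\mathcal Q}f=\sup_{\mathcal Q}\inf_{\mathcal P}f$.

\emph{Legendre's theorem} \cite[Theorem~184]{HW08} states that a fraction $p/q$ with $|\xi-p/q|<1/(2q^2)$ is a convergent of the continued fraction of $\xi$.

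The third tool is the regret bound for multiplicative weights~\cite{FS97}.

\begin{lemma}
\label{lem:hedge}
Let $I$ be a finite set, $0<\eta\le1$, and $g_1,\dots,g_T:I\to[-1,1]$.
Let $p_t$ be the distribution on $I$ proportional to $\exp(\eta\sum_{s<t}g_s)$.
Then every $a\in I$ satisfies
\[
 \frac1T\sum_t g_t(a)\le\frac1T\sum_t\E_{p_t}g_t+\frac{\ln|I|}{\eta T}+\eta .
\]
\end{lemma}

\begin{proof}
Let $Z_t=\sum_{a\in I}\exp(\eta\sum_{s<t}g_s(a))$.
Since $e^z\le1+z+z^2$ for $|z|\le1$, we have $\ln(Z_{t+1}/Z_t)\le\eta\,\E_{p_t}g_t+\eta^2$.
Sum over $t$, and use $Z_1=|I|$ and $\ln Z_{T+1}\ge\eta\sum_tg_t(a)$.
\end{proof}

\subsection{Input, output, and running time}

The input numbers are rational.
The game has binary length $L_0$, and $\varepsilon$ has binary length $E$.
The output describes each strategy in a form from which feasible allocations can be drawn.

We use the two models of \cite{BG26a}, both with indexed storage.
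The \emph{real RAM} charges one step for $+$, $-$, $\times$, $\div$, a comparison, or a uniform draw from $[0,1]$.
It has no floor operation, so we compute $\lfloor z\rfloor$ for $z\ge0$ by doubling and bisection in $O(\log(z+2))$ steps.
The \emph{finite-bit model} counts bit operations and fair coin flips, and rational arithmetic on $k$-bit operands costs $\softO(k)$.
The notation $\softO$ hides factors polylogarithmic in $n$, in $1/\varepsilon$, and, in the finite-bit model, in the input length.

\section{Technical overview}
\label{sec:overview}

We compute one strategy at a time.
Its owner is \emph{the player}, whose budget is scaled to one, and the other side is \emph{the opponent}.
Merging small battlefields first leaves $m=O(n_*)$ of them.

\paragraph{Removing ties.}
We award all ties to the opponent.
When the opponent is $A$, we compensate by requiring it to spend strictly less than its budget.
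The opponent's constraint then says that its total bid lies in an interval $J$, closed for one player and half-open for the other.
The rest of the argument treats the two kinds of interval alike.

\paragraph{One set of bids for all budgets.}
Rounding to quantiles leaves a nearly optimal strategy with $O(1/\varepsilon)$ bids per battlefield.
Choose one such bid on every battlefield, and call the combination \emph{expensive} if the opponent cannot afford it.
The guarantee of the strategy survives any change of the bids that keeps the player's allocations feasible and the expensive combinations expensive.
So move the bids to make the cheapest expensive combination as costly as possible.
This is a linear program with small integer data.
The opponent's budget determines which constraints are present, but it is not a coefficient or a right-hand side.
An optimal vertex therefore has coordinates with $\Lambda=\softO(m/\varepsilon)$ bits, whatever $b$ is.

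\paragraph{Responding to forecasts.}
We are left with $2^\Lambda$ possible bids.
For each side and battlefield, we keep a \emph{forecast}, which is a distribution on these bids.
Each side repeatedly plays an approximate best response to the forecasts for the other side.
Forecasts need not respect the budgets, but responses do.
Multiplicative weights updates the forecasts so that the payoff of forecast against forecast cancels when the two regret bounds are added.
After $O(\Lambda/\varepsilon^2)$ iterations, the average of the player's responses is nearly optimal.

\section{A general approximation scheme}
\label{sec:general}

\begin{theorem}
\label{thm:main}
There is a deterministic algorithm that, given rational values $v$, a rational budget ratio $b\in(0,1]$, and a rational $0<\varepsilon<1$, computes descriptions of two strategies that form an $\varepsilon$-Nash equilibrium, with the following bounds.
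\begin{enumerate}
\item The computation takes $\softO(n+n_*^2/\varepsilon^5)$ real-RAM operations.
In the finite-bit model, it takes $\softO(L_0+E+n_*^3/\varepsilon^6)$ bit operations and $\softO(L_0+E+n_*^3/\varepsilon^4)$ working bits.
\item The descriptions occupy $\softO(L_0+n+n_*^2/\varepsilon^3)$ bits.
\item Every draw of an allocation takes $O(n+\log(1/\varepsilon))$ real-RAM operations.
In the finite-bit model, every draw takes $O(\log(2/\varepsilon))$ random bits and $\softO(n(L_0+n_*/\varepsilon))$ bit operations, including the output of $n$ rational bids.
\end{enumerate}
For $n=1$, the equilibrium is exact.
\end{theorem}

Throughout, $K$ is the least power of two with $K\ge280/\varepsilon$.
Sections~\ref{sec:reduce}--\ref{sec:learning} describe the algorithm and bound its error by multiples of $1/K$.
Section~\ref{sec:implement} implements its iterations, and Section~\ref{sec:complete} puts the pieces together.

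\subsection{Reducing the battlefields and values}
\label{sec:reduce}

Let $k_i=\lceil nKv_i\rceil$, $D=\sum_ik_i$, and $v'_i=k_i/D$.
Since $nK\le D\le nK+n$,
\begin{equation}
 \sum_i|v'_i-v_i|\le\sum_i\frac{(k_i-nKv_i)+(D-nK)v_i}{D}=\frac{2(D-nK)}{D}\le\frac2K .
 \label{eq:values}
\end{equation}
Put each battlefield with $v'_i>1/K$ in a group of its own.
Add the others one by one to a current group, and close that group as soon as its value exceeds $1/K$.
Call the groups $G_1,\dots,G_m$, and let $w_j=\sum_{i\in G_j}v'_i$.
All but at most one have value above $1/K$, so $m\le\min\{n,K\}=O(n_*)$.
A group with more than one member has value at most $2/K$.

The \emph{reduced game} has $m$ battlefields with values $w$.
We \emph{split} an allocation $x$ of this game by bidding $x_jv'_i/w_j$ on each $i\in G_j$, which preserves the total bid.
Let $P^{\rm split}$ be the distribution of the split of $x\sim P$.

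\begin{lemma}
\label{lem:merge}
For every strategy $P$ of the reduced game and every $c>0$, we have $U_v(P^{\rm split};c)\le U_w(P;c)+4/K$.
\end{lemma}

\begin{proof}
Fix a deviation $y\in\cX(c)$ on the original battlefields.
For $i\in G_j$, let $t_i=y_iw_j/v'_i$ and $r_i=w_j\,\E_{x\sim P}h(t_i,x_j)$.
Consider the linear program
\[
 \text{maximize }\sum_i\lambda_ir_i\quad\text{subject to}\quad
 \lambda\ge0,\qquad\sum_i\lambda_it_i\le c,\qquad\sum_{i\in G_j}\lambda_i=1\quad(j\in[m]).
\]
The point $\lambda_i=v'_i/w_j$ is feasible, and its objective value is the payoff of $y$ against $P^{\rm split}$ under the values $v'$.
An optimal vertex has at most $m+1$ positive coordinates, with at least one in each group.
So at most one group has two, and that group has value at most $2/K$.
In the reduced game, bid zero on this group, and on every other group bid the $t_i$ with $\lambda_i=1$.
This deviation costs at most $c$ and earns at least the optimum minus $2/K$.
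Replacing $v'$ by $v$ adds at most $2/K$, by \eqref{eq:values}.
\end{proof}

From now until Section~\ref{sec:complete}, we work in the reduced game, and $P$ denotes a distribution on $\cX(1)$.

\subsection{Awarding ties to the opponent}
\label{sec:ties}

If the opponent wins all ties, its allocation $y$ earns
\[
 f(x,y)=\sum_jw_j\ind\{x_j\le y_j\}
\]
against $x$.
We extend $f$ to distributions by taking expectations over independent draws.
A \emph{spending range} is an interval $J=[0,c]$ or $J=[0,c)$ with $c>0$.
Define
\[
 W(P;J)=\sup\{f(P,y):y\ge0,\ |y|\in J\},\qquad C(J)=\inf_PW(P;J).
\]
We compute $A$'s strategy for the range $J_A=[0,b]$ and $B$'s strategy for the range $J_B=[0,1/b)$.

\begin{lemma}
\label{lem:minimax}
We have $C(J_A)+C(J_B)\le1$.
\end{lemma}

\begin{proof}
The distributions $Q$ on $\cX(b)$ form a compact convex set in the weak topology.
Cumulative distribution functions (CDFs) are upper semicontinuous, so $f(P,y)$ is upper semicontinuous in $y$, and hence $f(P,Q)$ is upper semicontinuous in $Q$.
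The minimax theorem gives
\[
 C(J_A)=\sup_Q\ \inf_{x\in\cX(1)}f(x,Q).
\]
Fix $Q$, and let $P'$ be the distribution of $y/b$ for $y\sim Q$.
Given $z\ge0$ with $|z|<1/b$, choose $x\in\cX(1)$ with $x_j>bz_j$ for all $j$.
Then $y_j/b\le z_j$ implies $y_j<x_j$, so $f(P',z)\le1-f(x,Q)$.
Thus $C(J_B)\le W(P';J_B)\le1-\inf_xf(x,Q)$ for every $Q$.
\end{proof}

Clearly $U_w(P;b)\le W(P;J_A)$.
The next lemma gives the corresponding bound for the half-open range.

\begin{lemma}
\label{lem:ties}
Let $W=W(P;[0,c))$.
If $c>1$, then $U_w(P;c)\le W$.
If $c=1$, then $U_w(P;c)\le\max\{W,w_1,\dots,w_m\}$.
\end{lemma}

\begin{proof}
Raising a bid never hurts, so it suffices to consider a deviation $y$ with $|y|=c$.
With $\tau_j=w_j\Prob_{x\sim P}(x_j=y_j)$, its true payoff is $u=f(P,y)-\frac12\sum_j\tau_j$.
Lowering one positive bid by an amount tending to zero shows that
\begin{equation}
 f(P,y)-\tau_i\le W\qquad\text{whenever }y_i>0 .
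 \label{eq:lower}
\end{equation}
If $y$ has at least two positive coordinates, averaging \eqref{eq:lower} over two of them gives $u\le W$.
Otherwise $y_i=c$ for some $i$, and the other bids are zero.
If $c>1$, then $\tau_i=0$, and again $u\le W$.
If $c=1$, then $f(P,y)=w_i+\sum_{j\ne i}\tau_j$, so $u=\frac12\bigl(f(P,y)-\tau_i+w_i\bigr)\le\frac12(W+w_i)$.
\end{proof}

\subsection{Choosing candidate bids for all budget ratios}
\label{sec:candidates}

Let $F_j$ be the CDF of $x_j$ under $P$.
The \emph{anchors} of $P$ on battlefield $j$ are the quantiles
\[
 \kappa_{j,l}=\min\{t\ge0:F_j(t)\ge l/K\},\qquad l=0,\dots,K-1 .
\]
They form a set $\cA_j\subseteq[0,1]$ that contains zero.
Draw $x\sim P$ and round each $x_j$ down to an anchor.
The result lies in $\cX(1)$, and we call its distribution $P^\downarrow$.

\begin{lemma}
\label{lem:quantiles}
For every spending range $J$, we have $W(P^\downarrow;J)\le W(P;J)+1/K$.
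\end{lemma}

\begin{proof}
Fix $j$ and $t\ge0$, let $l$ be the largest index with $\kappa_{j,l}\le t$, and put $\kappa_{j,K}=\infty$.
The rounded bid is at most $t$ exactly when $x_j<\kappa_{j,l+1}$.
This has probability at most $(l+1)/K\le F_j(t)+1/K$.
Hence $f(P^\downarrow,y)\le f(P,y)+1/K$ for every $y\ge0$.
\end{proof}

The following lemma is the key step, because its denominator bound does not depend on $J$.

\begin{lemma}
\label{lem:candidates}
Let $H=(m+1)^{mK}$.
For every $P$ and every spending range $J$, there is a distribution $P^*$ on $\cX(1)$, all of whose bids are fractions with denominator at most $H$, such that $W(P^*;J)\le W(P;J)+1/K$.
\end{lemma}

\begin{proof}
Introduce a variable $z_j(t)\ge0$ for each nonzero anchor $t\in\cA_j$, and put $z_j(0)=0$.
For a tuple $\alpha\in\cA_1\times\dots\times\cA_m$, write $z(\alpha)=(z_j(\alpha_j))_j$.
Maximize a further variable $\gamma\in[0,m]$ subject to
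\begin{align*}
 |z(\alpha)|&\le1&&\text{for all tuples with }|\alpha|\le1,\\
 |z(\alpha)|&\ge\gamma&&\text{for all tuples with }|\alpha|\notin J.
\end{align*}
The origin is feasible, and tuples with one nonzero entry force $z_j(t)\le1$, so there is an optimal vertex $(z,\gamma)$.
The program has at most $mK$ variables and integer right-hand sides.
Each constraint has at most $m+1$ nonzero coefficients, all equal to $\pm1$.
Every square submatrix therefore has determinant at most $H$ in absolute value.
By Cramer's rule, the coordinates of the vertex have denominator at most $H$.

We claim that $|\alpha|\notin J$ implies $|z(\alpha)|\notin J$.
If such tuples exist, let $\gamma_0\notin J$ be the least of their sums.
The choice $z_j(t)=t$ is feasible with objective value $\gamma_0$.
At the optimum, every such tuple thus has $|z(\alpha)|\ge\gamma\ge\gamma_0$, which proves the claim.

Let $P^*$ be the distribution of $z(x)$ for $x\sim P^\downarrow$.
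It is supported on $\cX(1)$ by the first family of constraints.
Given $y\ge0$ with $|y|\in J$, let $\alpha_j$ be the largest anchor with $z_j(\alpha_j)\le y_j$.
Then $|z(\alpha)|\in J$, so $|\alpha|\in J$ by the claim.
Moreover, $z_j(x_j)\le y_j$ implies $x_j\le\alpha_j$.
Therefore $f(P^*,y)\le f(P^\downarrow,\alpha)\le W(P^\downarrow;J)$, and Lemma~\ref{lem:quantiles} finishes the proof.
\end{proof}

\paragraph{Coding the bids.}
Set
\[
 \Lambda=2mK\lceil\log_2(m+1)\rceil+2,\qquad N=2^\Lambda-1\ge2H^2,\qquad I=\{0,\dots,N\}.
\]
For a \emph{code} $a\in I$, the interval $[a/N,(a+1)/N)$ contains at most one fraction with denominator at most $H$.
Let the \emph{candidate bid} $\phi(a)$ be that fraction if it exists, and $a/N$ otherwise.
The map $\phi:I\to[0,1]$ is strictly increasing, $\phi(0)=0$, and its values have denominator at most $N$.
They include all bids used in Lemma~\ref{lem:candidates}.

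By Legendre's theorem, we can evaluate $\phi(a)$ by checking the convergents of $a/N$.
Euclid's algorithm lists them with $O(\Lambda)$ integer divisions whose nonzero quotients have product at most $N$.
One evaluation thus takes $O(\Lambda)$ operations on $O(\Lambda)$-bit integers, even without a floor operation.

\subsection{Computing the strategy distributions}
\label{sec:learning}

Fix a spending range $J$.
We identify candidate bids with their codes, which does not affect $f$ because $\phi$ is strictly increasing.
The player and the opponent choose from
\[
 X=\Bigl\{x\in I^m:\sum_j\phi(x_j)\le1\Bigr\}
 \qquad\text{and}\qquad
 Y=\Bigl\{y\in I^m:\sum_j\phi(y_j)\in J\Bigr\}.
\]
Write $\chi(a,a')=\ind\{a\le a'\}$, again extended to distributions by expectation.
Then $f(p,q)=\sum_jw_j\chi(p_j,q_j)$ makes sense for any families $p=(p_j)$ and $q=(q_j)$ of distributions on $I$.
A \emph{summary} of a distribution on $I$ is a uniform distribution on a list of $K$ codes, possibly with repetitions, such that the two CDFs differ by at most $32/K$ everywhere.

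Let $\beta=1+K^{-2}$ and $\eta=K\ln\beta\in[1/(2K),1/K]$.
Let $T$ be the least power of two with $T\ge2\Lambda K^2$.
The algorithm keeps forecasts $p_t=(p_{tj})_j$ for the player and $q_t=(q_{tj})_j$ for the opponent, all initially uniform on $I$.
Iteration $t=1,\dots,T$ has three steps.
\begin{enumerate}
\item Compute summaries $\widehat p_{tj}$ of $p_{tj}$ and $\widehat q_{tj}$ of $q_{tj}$ for all $j$.
\item Find $x_t\in X$ minimizing $f(x,\widehat q_t)$ and $y_t\in Y$ maximizing $f(\widehat p_t,y)$, each up to an additive error of $1/K$.
\item For all $j$, set $p_{t+1,j}\propto p_{tj}e^{\eta g_{tj}}$ and $q_{t+1,j}\propto q_{tj}e^{\eta g'_{tj}}$, where
\[
 g_{tj}(a)=\chi(a,\widehat q_{tj})-\chi(a,y_{tj}),\qquad
 g'_{tj}(a)=\chi(x_{tj},a)-\chi(\widehat p_{tj},a).
\]
\end{enumerate}
Let $\overline P$ be the uniform distribution on the list $x_1,\dots,x_T$.

\begin{lemma}
\label{lem:learning}
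We have $W(\overline P;J)\le C(J)+135/K$.
\end{lemma}

\begin{proof}
Write $\langle\cdot\rangle$ for the average over $t$, and fix $x\in X$ and $y\in Y$.
With our parameters, the error term of Lemma~\ref{lem:hedge} is at most $2/K$.
Apply that lemma to $(g_{tj})_t$ at the code $x_j$ and to $(g'_{tj})_t$ at the code $y_j$, and sum with weights $w_j$:
\begin{align*}
 \avg{f(x,\widehat q_t)-f(x,y_t)}&\le\avg{f(p_t,\widehat q_t)-f(p_t,y_t)}+2/K,\\
 \avg{f(x_t,y)-f(\widehat p_t,y)}&\le\avg{f(x_t,q_t)-f(\widehat p_t,q_t)}+2/K.
\end{align*}
Replacing $p_t$ and $q_t$ by their summaries changes each of the four payoffs on the right by at most $32/K$.
Now add the inequalities.
The terms $f(\widehat p_t,\widehat q_t)$ cancel, leaving
\[
 \avg{f(x_t,y)-f(x,y_t)}
 \le\avg{f(x_t,\widehat q_t)-f(x,\widehat q_t)}+\avg{f(\widehat p_t,y)-f(\widehat p_t,y_t)}+\frac{132}K
 \le\frac{134}K,
\]
where the last inequality is step~2.

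Take any $P$, and average over $x\sim P^*$, with $P^*$ from Lemma~\ref{lem:candidates}.
Since every $y_t$ lies in $Y$,
\[
 f(\overline P,y)\le\avg{f(P^*,y_t)}+134/K\le W(P;J)+135/K\qquad\text{for all }y\in Y.
\]
Finally, any real deviation with total in $J$ can be rounded down to candidate bids.
This gives an element of $Y$ with the same value of $f(\overline P,\cdot)$.
\end{proof}

\subsection{Implementing the iterations}
\label{sec:implement}

We treat the three steps in order.

\paragraph{Forming the summaries.}
Consider one of the $2m$ forecasts, and let $F$ be its current CDF.
We access it through \emph{queries}, which return estimates $\widetilde F(a)$ within $1/K$ of $F(a)$.
We always take $\widetilde F(-1)=0$ and $\widetilde F(N)=1$.
The estimates need not be monotone.

To limit the number of codes that must be decoded and stored, divide the iterations into \emph{phases} of length $K$.
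At the start of a phase, use bisection to find, for each $l\in[K]$, a code $d_l$ with $\widetilde F(d_l-1)<l/K\le\widetilde F(d_l)$.
Call $d_1,\dots,d_K$ and $N$ the \emph{pivots} of the phase.
In each iteration of the phase, query the current forecast at all pivots, and let $a_l$ be the smallest pivot with $\widetilde F(a_l)\ge l/K$.

\begin{lemma}
\label{lem:summary}
The uniform distribution on $a_1,\dots,a_K$ is a summary of the current forecast.
\end{lemma}

\begin{proof}
Suppose that some codes $c_1,\dots,c_K$ and a number $k\ge0$ satisfy
\begin{equation}
 F(c_l-1)\le(l+k)/K\quad\text{and}\quad F(c_l)\ge(l-k)/K\qquad(l\in[K]).
 \label{eq:bracket}
\end{equation}
Then $c_l\le a$ holds whenever $l<KF(a)-k$ and fails whenever $l>KF(a)+k$.
So the CDF of the uniform distribution on these codes is within $(k+1)/K$ of $F$.

At the start of the phase, the codes $d_l$ satisfy \eqref{eq:bracket} with $k=1$.
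An interval of codes without a pivot then has probability at most $4/K$.
One update multiplies a probability by at most $e^{2\eta}\le e^{2/K}$, so such an interval has probability at most $4e^2/K<30/K$ throughout the phase.
In any iteration, let $d$ be the pivot preceding $a_l$, or $-1$ if there is none.
Then $F(a_l-1)\le F(d)+30/K\le(l+31)/K$ and $F(a_l)\ge(l-1)/K$.
Thus the codes $a_l$ satisfy \eqref{eq:bracket} with $k=31$.
\end{proof}

\paragraph{Selecting the allocations.}
Step~2 consists of two knapsack problems.
On battlefield $j$, the code $a$ costs $\phi(a)$.
Its profit is $w_j\chi(\widehat p_{tj},a)$ for the opponent and $w_j(1-\chi(a,\widehat q_{tj}))$ for the player.
Among codes of equal profit, only the smallest is needed.
So the opponent's options are zero and the codes in $\widehat p_{tj}$, and the player's options are zero and the successors in $I$ of the codes in $\widehat q_{tj}$.
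We obtain all these costs by evaluating $\phi$ at the pivots and their successors once per phase.

\begin{lemma}
\label{lem:knapsack}
Given these costs, step~2 takes $\softO(mK^2)$ real-RAM operations or $\softO(mK^2\Lambda)$ bit operations, together with $\softO(K)$ tests of whether a sum of $m$ candidate bids lies in $J$.
\end{lemma}

\begin{proof}
Let $R=K\lceil\log_2(2m)\rceil$, and place the battlefields at the leaves of a binary tree of height $\lceil\log_2m\rceil$.
A leaf lists its at most $K+1$ options.
An internal node with battlefield set $S$, of total value $w(S)$, combines all pairs of selections from its children's lists.
It classifies them by $\lfloor R\cdot\mathrm{profit}/w(S)\rfloor\in\{0,\dots,R\}$ and keeps a cheapest selection in each class.
A kept selection is stored as its exact cost, its exact profit, and two pointers.

By induction, if the node has height $k$, then for every selection on $S$ it keeps one that costs no more and earns at most $k\,w(S)/R$ less.
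The best affordable selection at the root is therefore within $1/K$ of the optimum.

Each node examines $O(R^2)$ pairs.
Profits are multiples of $1/(KD)$, so they have $O(\log(nK))$ bits.
Costs at a node have $O(|S|\Lambda)$ bits, and the sizes $|S|$ sum to $O(m\log(2m))$ over the tree.
\end{proof}

\paragraph{Storing the forecasts.}
A forecast gives the code $a$ probability proportional to $\beta^{G(a)}$, where $G$ is $K$ times the sum of the past functions $g_{tj}$, or of the past functions $g'_{tj}$.
The function $G$ is integer-valued, and $|G|\le KT$.
We store it exactly through its \emph{jumps} $G(a)-G(a-1)$, with $G(-1)=0$.

\begin{lemma}
\label{lem:tree}
A forecast can be stored in $O(T\Lambda)$ bits so that a query takes $\softO(1)$ operations and an update in step~3 takes $\softO(K)$ operations.
In the finite-bit model, all operands have $O(\Lambda)$ bits.
\end{lemma}

\begin{proof}
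An update changes $O(K)$ jumps.
They are located at $0$, at $1$, at current pivots of the two forecasts on this battlefield, or at successors of these pivots.
Over all $T/K$ phases, this gives $O(T)$ locations.
The locations used so far cut $I$ into intervals on which $G$ is constant.

To an interval with $\ell$ codes and jump $\Delta$ at its left end, attach the pair $(\beta^\Delta,\ell\beta^\Delta)$.
Multiply pairs by the associative rule
\[
 (r,\sigma)(r',\sigma')=(rr',\ \sigma+r\sigma').
\]
The ordered product over the intervals covering $\{0,\dots,a\}$, with the last one truncated at $a$, is $\bigl(\beta^{G(a)},\sum_{a'\le a}\beta^{G(a')}\bigr)$.
Thus $F(a)$ is the ratio of the second entries of two such products.
Keep the intervals at the leaves of a balanced search tree, and store at each internal node the product of its children's pairs, recomputed whenever they change.
Splitting an interval, changing a jump, or answering a query then takes $O(\log T)$ products and $O(1)$ powers of $\beta$, which we compute by repeated squaring.

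On the real RAM, the answers are exact.
In the finite-bit model, keep the codes and jumps exact and the pairs in floating point.
Suppose that every leaf entry, addition, and multiplication is accurate within a factor $e^{\pm\delta}$.
All numbers are positive, so by induction a product of $k$ leaf pairs, bracketed in any way, is accurate within a factor $e^{\pm(3k-2)\delta}$.
As $k=O(T)$, some $\delta=\Theta(1/(KT))$ gives query error at most $1/K$.
Repeated squaring amplifies rounding errors by a factor $O(KT)$, so mantissas of $O(\log T)$ bits achieve this accuracy.
All exact entries lie between $\beta^{-2KT}$ and $2^\Lambda\beta^{2KT}$, so the exponents also have $O(\log T)$ bits.
Finally, $\log T=O(\Lambda)$.
\end{proof}

\subsection{The complete algorithm and its running time}
\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n=1$, bidding the whole budget is a dominant strategy for each player, and we return this exact equilibrium.
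Otherwise, form the reduced game.

\emph{Equilibrium guarantee.}
For a spending range $J$, run the algorithm of Section~\ref{sec:learning} and let $P_J=\overline P^{\,\downarrow}$.
This last rounding only serves to shorten the description.
By Lemmas~\ref{lem:quantiles} and~\ref{lem:learning},
\[
 W(P_J;J)\le C(J)+136/K .
\]
In each of the following cases, $\Gap_w(P_A,P_B)\le272/K$.
\begin{itemize}
\item If $b<1$, take $P_A=P_{J_A}$ and $P_B=P_{J_B}$, and apply Lemmas~\ref{lem:minimax} and~\ref{lem:ties}.
\item If $b=1$ and all $w_j<1/2$, take $P_A=P_B=P_{J_B}$.
Here $J_B\subset J_A$, so $C(J_B)\le C(J_A)$, and Lemma~\ref{lem:minimax} gives $C(J_B)\le1/2$.
By Lemma~\ref{lem:ties}, no deviation earns more than $1/2+136/K$.
\item If $b=1$ and some $w_j\ge1/2$, let both players bid everything on that battlefield.
Any other allocation loses it and earns at most $1/2$, so the gap is zero.
\end{itemize}
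We return $P_A^{\rm split}$ and $P_B^{\rm split}$.
By Lemma~\ref{lem:merge}, their gap in the original game is at most $280/K\le\varepsilon$.

\emph{Budget tests.}
The iterations use $b$ only in the tests of Lemma~\ref{lem:knapsack}, each of which is one comparison on the real RAM.
For the finite-bit model, let $c$ be the right endpoint of $J$.
If $c>m$, all tests succeed.
Otherwise, put $M=N^{2m}$ and compute $k=\lfloor cM\rfloor$ once.
Sums below $k/M$ lie in $J$, and sums of at least $(k+1)/M$ do not.
Every tested sum has denominator at most $N^m$, so distinct sums differ by at least $1/M$, and at most one lies in $[k/M,(k+1)/M)$.
When that sum first occurs, we compare it with $c$ and record the answer.
Each test thus takes $\softO(m\Lambda)$ bit operations, apart from a one-time cost of $\softO(L_0+m\Lambda)$.

\emph{Time and space.}
Computing $K$ and the reduced game takes $\softO(n)$ real-RAM operations or $\softO(L_0+E)$ bit operations.
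Recall that $m\le K$, $\Lambda=\softO(mK)$, and $T=\softO(mK^3)$.
Finding and decoding the pivots takes $\softO(mK\Lambda)$ operations per phase, which is $\softO(m\Lambda)=\softO(mK^2)$ per iteration.
Given the pivots, steps~1 and~3 also take $\softO(mK^2)$ operations, by Lemma~\ref{lem:tree}.
Each of these operations costs $\softO(\Lambda)$ bit operations.
Adding the cost of step~2 from Lemma~\ref{lem:knapsack}, the iterations take
\[
 \softO(TmK^2)=\softO(m^2K^5)\ \text{real-RAM operations, or}\quad
 \softO(TmK^2\Lambda)=\softO(m^3K^6)\ \text{bit operations}.
\]
The final rounding sorts $T$ codes and decodes at most $K$ anchors per battlefield, within the same bounds.
Apart from the input and its reduction, the storage is dominated by the forecasts and the list $x_1,\dots,x_T$, which use $O(mT\Lambda)=\softO(m^3K^4)$ bits.
Substituting $m=O(n_*)$ and $K=O(1/\varepsilon)$ proves part~1.

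\emph{Description and sampling.}
Store $b$, the group $j$ and share $v'_i/w_j$ of each original battlefield $i$, the anchors, and a $T\times m$ table of anchor indices for each player.
This takes $\softO(L_0+n+mK\Lambda+mT)=\softO(L_0+n+m^2K^3)$ bits, proving part~2.

To sample, choose a row with $\log_2T=O(\log(2/\varepsilon))$ fair bits; the real RAM obtains each by comparing a uniform draw with $1/2$.
Each of the $n$ bids is the product of the player's budget, a share, and an anchor.
It takes $O(1)$ real-RAM operations or $\softO(L_0+\Lambda)=\softO(L_0+n_*/\varepsilon)$ bit operations.
Every row lies in $\cX(1)$, so every draw is feasible.
This proves part~3.
\end{proof}

\section{Conclusion}

Measured in units of the bidder's budget, the bids needed for an $\varepsilon$-Nash equilibrium can be taken from a finite set that does not depend on the budget ratio.
With this fact, the FPTAS of \cite{BG26a} follows from multiplicative weights and a knapsack routine.
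The number of iterations is proportional to the bit length $\Lambda=\softO(n_*/\varepsilon)$ of these bids, so a substantially smaller denominator bound in Lemma~\ref{lem:candidates} would speed up the algorithm.
We do not know whether such a bound holds.
Our argument also leaves open the question, raised in \cite{BG26a}, of whether the dependence on $1/\varepsilon$ can be made polylogarithmic.

\begin{thebibliography}{BHK+23}

\bibitem[ADH+19]{ADH19}
A.~Ahmadinejad, S.~Dehghani, M.~Hajiaghayi, B.~Lucier, H.~Mahini, and S.~Seddighin.
From duels to battlefields: Computing equilibria of Blotto and other games.
\emph{Mathematics of Operations Research}, 44(4), 2019. arXiv:1603.00119.

\bibitem[BBD+19]{BBD19}
S.~Behnezhad, A.~Blum, M.~Derakhshan, M.~Hajiaghayi, C.~H. Papadimitriou, and S.~Seddighin.
Optimal strategies of Blotto games: Beyond convexity.
In \emph{ACM Conference on Economics and Computation}, 2019. arXiv:1901.04153.

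\bibitem[BG26a]{BG26a}
M.~Bichler and A.~Ghosh.
Efficient equilibrium computation in Colonel Blotto games.
arXiv:2611.05221, 2026.

\bibitem[BG26b]{BG26b}
M.~Bichler and A.~Ghosh.
The complexity of discrete Colonel Blotto games.
arXiv:2612.00487, 2026.

\bibitem[BHK+23]{BHK23}
D.~Beaglehole, M.~Hopkins, D.~Kane, S.~Liu, and S.~Lovett.
Sampling equilibria: Fast no-regret learning in structured games.
In \emph{ACM--SIAM Symposium on Discrete Algorithms}, 2023. arXiv:2201.10758.

\bibitem[Bor21]{Bor21}
\'E.~Borel.
La th\'eorie du jeu et les \'equations int\'egrales \`a noyau sym\'etrique.
\emph{Comptes Rendus de l'Acad\'emie des Sciences}, 173:1304--1308, 1921.

\bibitem[Cha18]{Cha18}
T.~M. Chan.
Approximation schemes for 0-1 knapsack.
In \emph{Symposium on Simplicity in Algorithms}, OASIcs 61, pages 5:1--5:12, 2018.

\bibitem[CJN15]{CJN15}
B.~Cox, A.~Juditsky, and A.~Nemirovski.
Decomposition techniques for bilinear saddle point problems and variational inequalities with affine monotone operators on domains given by linear minimization oracles.
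arXiv:1506.02444, 2015.

\bibitem[Fan53]{Fan53}
K.~Fan.
Minimax theorems.
\emph{Proceedings of the National Academy of Sciences}, 39:42--47, 1953.

\bibitem[FS97]{FS97}
Y.~Freund and R.~E. Schapire.
A decision-theoretic generalization of on-line learning and an application to boosting.
\emph{Journal of Computer and System Sciences}, 55(1):119--139, 1997.

\bibitem[GW50]{GW50}
O.~Gross and R.~Wagner.
A continuous Colonel Blotto game.
RAND Research Memorandum RM-408, 1950.

\bibitem[HW08]{HW08}
G.~H. Hardy and E.~M. Wright.
\emph{An Introduction to the Theory of Numbers}.
Oxford University Press, sixth edition, 2008.

\bibitem[PRL24]{PRL24}
V.~Perchet, P.~Rigollet, and T.~Le~Gouic.
An algorithmic solution to the Blotto game using multimarginal couplings.
\emph{Operations Research}, 2024.

\bibitem[Rob06]{Rob06}
B.~Roberson.
The Colonel Blotto game.
\emph{Economic Theory}, 29(1):1--24, 2006.

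\bibitem[Sio58]{Sio58}
M.~Sion.
On general minimax theorems.
\emph{Pacific Journal of Mathematics}, 8(1):171--176, 1958.

\bibitem[Sta69]{Sta69}
R.~M. Starr.
Quasi-equilibria in markets with non-convex preferences.
\emph{Econometrica}, 37(1):25--38, 1969.

\end{thebibliography}

\end{document}
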